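\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathfrak G}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\U}{\mathcal U}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\Res}{\operatorname{Res}_z}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\oP}{\overline P}

\begin{document}

\title[Integrable modules with spacelike weights]{Integrable modules with spacelike weights for Lorentzian Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Lie algebra of physical states of an even Lorentzian lattice acts on the Virasoro primary vectors of each conformal weight. For lattices of rank at least $3$ and spacelike extremal weights, these modules are shown to be irreducible up to null vectors and the zero weight space, and their characters are computed. The resulting modules are integrable, have finite-dimensional weight spaces, and are neither highest nor lowest weight modules. For symmetric hyperbolic Kac--Moody algebras of rank at least $6$, including $E_{10}$, and for the fake monster Lie algebra, the multiplicity of every spacelike weight of Borcherds' irreducible module $L(\la)$ is determined.
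\end{abstract}

\maketitle

\section{Introduction}

Let $Q$ be an even lattice of signature $(d-1,1)$ with $d\geq 3$, let $Q^*$ be its dual, and put $\h=\C\otimes Q$. We write $\mu^2=(\mu,\mu)$. A nonzero vector $\mu$ is \emph{spacelike}, \emph{isotropic} or \emph{timelike} according as $\mu^2>0$, $\mu^2=0$ or $\mu^2<0$. Let $V_Q$ be the lattice vertex algebra. For $\la\in Q^*$ it has the module $V_{\la+Q}=\bigoplus_{\mu\in\la+Q}F_\mu$, where $F_\mu$ is the Fock space generated by $e^\mu$.

Let $A=\bigoplus_{k\geq0}A_k$ be a vertex operator algebra and let $M=\bigoplus_{j\geq 0}M(j)$ be a graded $A$-module with $\dim M(j)<\infty$ and $M(0)\neq0$. The principal example is $A=M=\C$. A vector is \emph{primary} if the Virasoro operators $L_j$, $j>0$, kill it. If $P^i$ is the space of primary vectors of conformal weight $i$ in $A\otimes V_Q$, then
$$\G=P^1/L_{-1}P^0=\bigoplus_{\alpha\in Q}\G_\alpha$$
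is a Lie algebra containing $\h$, the \emph{Lie algebra of physical states} \cite{B1}. It acts on $M\otimes V_{\la+Q}$ by zero modes and commutes with all $L_j$. When $A=\C$ and $d\leq25$ it is a generalized Kac--Moody algebra \cite{B2}.

Grade $M\otimes F_\mu$ so that $M(0)\otimes e^\mu$ has degree $0$. Let $P_\mu$ be the space of its primary vectors of degree
$$n(\mu)=(\la^2-\mu^2)/2,$$
and let $R_\mu=P_\mu\cap\sum_{j>0}L_{-j}(M\otimes F_\mu)$ be the subspace of \emph{null} vectors. Then
$$P(M,\la)=\bigoplus_{\mu\in\la+Q}P_\mu$$
is a $\G$-module with the submodule $R(M,\la)=\bigoplus R_\mu$. We drop $M$ from the notation if $A=M=\C$. The weight spaces are finite-dimensional and the weights have norm at most $\la^2$, so the root vectors of norm $2$ act locally nilpotently.

For an affine Lie algebra, an irreducible integrable module with finite-dimensional weight spaces is a highest weight, lowest weight or loop module \cite{C}, \cite{CP}. Lorentzian algebras have further examples. If $Q$ is the root lattice of a symmetric hyperbolic Kac--Moody algebra $\g$, then $\g\subset\G$ by the work of Frenkel \cite{F} and Goddard and Olive \cite{GO}. Borcherds \cite{B1} used this embedding to construct the irreducible integrable module $L(\la)$, the irreducible quotient of $\U(\g)e^\la\subset P(\la)$. For spacelike $\la$ it has neither a highest nor a lowest weight, and the Weyl--Kac formula does not apply. Define $p_k(n)$ by $\sum_n p_k(n)q^n=\prod_{j\geq1}(1-q^j)^{-k}$. The construction gives the bound
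\begin{equation}\label{bound}
\dim L(\la)_\mu\leq p_{d-1}(n(\mu)),\qquad \mu\neq0.
\end{equation}

This leaves two problems: to decide whether $P(\la)/R(\la)$ is irreducible over $\G$, and to find the weight multiplicities of the irreducible modules. Feingold, Frenkel and Ries \cite{FFR} studied $V_Q$ as a module over a hyperbolic algebra. The adjoint case $\la^2=2$, $\la\in Q$, is the subject of \cite{KMW}, \cite{GN}, \cite{BGGN} and \cite{CKMN}. We know of no earlier answer to either problem for general spacelike $\la$.

Our first result settles the irreducibility problem.

\medskip

\noindent{\bf Theorem A}. {\it Let $\la\in Q^*$ be spacelike and let $M$ be irreducible.
\begin{itemize}
\item[(1)] The $\G$-submodule generated by any nonzero vector of $P_\la$ contains $P_\mu$ for all $\mu\neq0$. It has a unique irreducible quotient $\oP(M,\la)$, and $\oP(M,\la)_\mu=P_\mu/R_\mu$ for all $\mu\neq 0$.
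\item[(2)] Two such modules $\oP(M,\la)$ and $\oP(\tilde M,\tilde\la)$ are isomorphic if and only if $M\simeq\tilde M$, $\la^2=\tilde\la^2$ and $\la-\tilde\la\in Q$.
\end{itemize}}

\medskip

No unitarity is assumed, and the central charge of $A$ is arbitrary.

Let $\chi_{c,\Delta}(q)=1+\ldots$ be the graded dimension of the irreducible Virasoro module of central charge $c$ and lowest conformal weight $\Delta$. These series are known \cite{FF}.

\medskip

\noindent{\bf Theorem B}. {\it Let $A=M=\C$, $\la\in Q^*$ and $\la^2=2h>0$.
\begin{itemize}
\item[(1)] For $0\neq\mu\in\la+Q$, the dimension of $\oP(\la)_\mu$ is the coefficient of $q^{n(\mu)}$ in
$$\chi_{26-d,\,1-h}(q)\prod_{j\geq1}(1-q^j)^{2-d}.$$
\item[(2)] Suppose that $\la\in Q$ and that $Q$ contains an isotropic vector, as it always does for $d\geq5$. Then $\oP(\la)=P(\la)/R(\la)$, and the zero weight has multiplicity $p_{d-1}(h)+\delta_{h,1}$.
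\end{itemize}}

\medskip

For $d\leq 24$ the multiplicity in (1) is $p_{d-1}(n(\mu))$, unless $\la^2=2+(25-d)(s^2-1)/12$ for a positive integer $s$. In that case it is $p_{d-1}(n(\mu))-p_{d-1}(n(\mu)-s^2)$.

We then turn to the much smaller algebra $\g$. Here \eqref{bound} can be strict at timelike weights. For example, a root of norm $-2$ of $E_{10}$ has multiplicity $44$ \cite{KMW}, while the bound is $54$ and the multiplicity in $\G$ is $45$. At spacelike weights the bound is attained.

\medskip

\noindent{\bf Theorem C}. {\it Let $\g$ be a hyperbolic Kac--Moody algebra of rank $d\geq6$ with symmetric Cartan matrix, or the fake monster Lie algebra, in which case $d=26$. Let $Q$ be its root lattice and let $\la\in Q^*$ be spacelike.
\begin{itemize}
\item[(1)] Every spacelike weight $\mu$ of $L(\la)$ has multiplicity $p_{d-1}\big((\la^2-\mu^2)/2\big)$.
\item[(2)] If $\la\in Q$, then every $\mu\in Q$ with $0<\mu^2\leq\la^2$ is a weight of $L(\la)$, and $L(\la)$ depends only on $\la^2$.
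\end{itemize}}

\medskip

For $E_{10}$ and the fake monster algebra $Q=Q^*$, so (2) applies to all spacelike $\la$. We do not determine the other multiplicities of $L(\la)$. When $\la$ is a real root they are the imaginary root multiplicities of $\g$.

Theorem A rests on Proposition~\ref{far}: a single root space of sufficiently negative norm carries an extremal vector onto a whole weight space. Theorem B(1) then follows from the spectrum generating algebra of Del Giudice, Di Vecchia and Fubini \cite{DDF} and Brower \cite{Br}. For Theorem C we show that the isotropic root spaces already act irreducibly on each spacelike weight space.

\section{Preliminaries}

We identify $F_\mu$ with the polynomial algebra $S$ in the elements $a(-j)$, $a\in\h$, $j>0$, where $a(-j)$ has degree $j$. For a subspace $E\subset\h$, let $S_E$ be the subalgebra generated by the $a(-j)$ with $a\in E$. We have $[a(i),b(j)]=i(a,b)\delta_{i+j,0}$ and $a(0)=(a,\mu)$. Put
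$$a(z)=\sum_{j\in\Z}a(j)z^{-j-1},\qquad \varphi_a(z)=\sum_{j\neq0}a(-j)z^j/j.$$
If $r\in Q$ is isotropic and $(a,r)=0$, then $a(-1)e^r\in P^1$. Up to a nonzero cocycle factor, it acts from $F_\mu$ to $F_{\mu+r}$ as the operator
\begin{equation}\label{xar}
x(a,r)=\Res z^{(r,\mu)}a(z)\exp\varphi_r(z)
\end{equation}
on $S$. For $A=\C$ these elements span $\G_r$, which has dimension $d-2$.

Let $M'$ be the contragredient of $M$. The invariant pairing of $M\otimes F_\mu$ with $M'\otimes F_{-\mu}$ makes $L_j$ adjoint to $L_{-j}$ and makes the elements of $\G$ skew-adjoint. Hence $R_\mu$ consists of the vectors of $P_\mu$ that are orthogonal to $P(M',-\la)_{-\mu}$.

\begin{lemma}\label{unit}
Let $A=M=\C$. If $\mu$ is spacelike or zero, then $R_\mu=0$.
\end{lemma}

\begin{proof}
Choose an orthonormal basis of $\h$ whose real span contains $\mu$. It defines a real form of $F_\mu$ with a positive definite inner product for which $L_j$ is adjoint to $L_{-j}$. The primary vectors and $\sum_{j>0}L_{-j}F_\mu$ are the complexifications of two orthogonal real subspaces.
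\end{proof}

Let $\mu\in\h$ and let $\ve\in\h$ be isotropic with $(\ve,\mu)=1$. The vector $\ve$ need not be real. Put
$$\ve^*=\mu-\tfrac12\mu^2\ve,\qquad K=\{\ve,\ve^*\}^\perp,\qquad E=K\oplus\C\ve^*,$$
and write $\ve_j=\ve(-j)$, $\xi_j=\ve^*(-j)$. For $j>0$ we have $\ve(j)=j\,\partial/\partial\xi_j$ and $\ve^*(j)=j\,\partial/\partial\ve_j$. For $i>0$,
\begin{equation}\label{Li}
L_i=L_i'+\sum_{j\in\Z}\ve(i-j)\ve^*(j),
\end{equation}
where $L_i'$ involves only $A$ and $K$. Let
$$\pi:M\otimes F_\mu\to M\otimes S_E$$
be the map that sets all $\ve_j$ equal to zero. The \emph{order} of an element of $M\otimes S_E$ is its degree as a polynomial in the variables $\xi_j$, each counted once. The following lemma is a form of the light-cone elimination used in proofs of the no-ghost theorem \cite{Br}, \cite{GT}.

\begin{lemma}\label{pi}
Let $u\in M\otimes F_\mu$ be primary.
\begin{itemize}
\item[(i)] If $\pi(u)=0$, then $u=0$.
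\item[(ii)] For $i>0$, the order of $\pi(\ve^*(i)u)$ is at most that of $\pi(u)$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $\ve(0)=1$, formula \eqref{Li} gives
\begin{equation}\label{solve}
\ve^*(i)u=-L_i'u-\sum_{j\neq i}\ve(i-j)\ve^*(j)u .
\end{equation}
Let $I^s$ be the span of the monomials with at least $s$ factors $\ve_j$. Suppose $u\in I^s$ with $s\geq1$. All terms on the right of \eqref{solve} lie in $I^s$, except possibly those with $0<j<i$. Induction on $i$ shows that $\ve^*(i)u\in I^s$ for all $i>0$. Thus the part of $u$ with exactly $s$ factors $\ve_j$ is killed by every $\partial/\partial\ve_i$, and $u\in I^{s+1}$. This proves (i).

Now apply $\pi$ to \eqref{solve}. The terms with $j>i$ vanish. Neither $L_i'$ nor a term with $j\leq0$ raises the order. Statement (ii) follows by induction on $i$.
\end{proof}

Let $X$ be an operator on primary vectors. An operator $\bar X$ on $M\otimes S_E$, homogeneous of order $s$, is a \emph{symbol} of $X$ if $\pi(Xu)-\bar X\pi(u)$ has order less than $e+s$ whenever $\pi(u)$ has order $e$. For $Y\subset P_\mu$, let $\gr Y$ be the span of the highest order parts of the elements of $\pi(Y)$. Then $\dim\gr Y=\dim Y$. If $X$ preserves $Y$, then $\bar X$ preserves $\gr Y$.

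From now on $\la\in Q^*$ is spacelike, and
$$T=\{\kappa\in\la+Q\mid\kappa^2=\la^2\}.$$
For $\kappa\in T$ we have $P_\kappa=M(0)\otimes e^\kappa$ and $R_\kappa=0$.

\begin{lemma}\label{chain}
Let $C>0$.
\begin{itemize}
\item[(i)] For every nonzero real vector $\mu$ there is $\kappa\in T$ with $(\kappa,\mu)>C$.
\item[(ii)] Any two elements of $T$ are joined by a finite chain in $T$ whose consecutive members have inner product greater than $C$.
\end{itemize}
\end{lemma}

\begin{proof}
The automorphisms of $Q$ that preserve $\la+Q$ and each half of the light cone form a group of finite covolume on hyperbolic $(d-1)$-space. Its limit set is the whole boundary sphere. Hence the pairs of attracting and repelling fixed points of its loxodromic elements are dense among all pairs of boundary points \cite{Gr}. Let $g$ be such an element, with isotropic eigenvectors $\ell_\pm$ and eigenvalues $t^{\pm1}$, $t>1$. Then
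$$t^{-j}g^j\la\longrightarrow\frac{(\la,\ell_-)}{(\ell_+,\ell_-)}\,\ell_+ .$$
As $\la$ is spacelike, the choice of $\ell_-$ allows the coefficient to have either sign. It follows that if a real isotropic vector pairs positively with each of finitely many vectors, then some element of $T$ has inner product greater than $C$ with each of them. This gives (i).

Let $\kappa,\kappa'\in T$ be linearly independent. Real isotropic vectors span $\kappa^\perp$, so one of them pairs positively with $\kappa'$. After a small displacement along the light cone it pairs positively with $\kappa$ too. So $\kappa$ and $\kappa'$ are joined in two steps. If $\kappa'=\pm\kappa$, we pass through a third element of $T$.
\end{proof}

\section{Root spaces of large negative norm}

In this section $M$ need not be irreducible.

\begin{prop}\label{far}
Let $m\in M(0)$ generate $M$ and let $n\geq0$. There is a constant $C$ such that
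$$\G_{\mu-\kappa}(m\otimes e^\kappa)=P_\mu$$
whenever $\kappa\in T$, $\mu\in\la+Q$, $n(\mu)=n$ and $(\kappa,\mu)>C$.
\end{prop}

Put $\alpha=\mu-\kappa$ and $N=1-\alpha^2/2$. The elements of $\G_\alpha$ are represented by the primary vectors of degree $N$ in $A\otimes F_\alpha$. The norms $\kappa^2$ and $\mu^2$ are fixed. So if $(\kappa,\mu)$ is large, then $N$ is large and $\kappa,\mu$ span a nondegenerate plane. Take the vector of this plane that pairs to $1$ with both $\kappa$ and $\mu$. Since $d\geq3$, we can make it isotropic by adding a complex vector orthogonal to the plane. We obtain $\ve$ with
$$\ve^2=0,\qquad(\ve,\kappa)=(\ve,\mu)=1,\qquad(\ve,\alpha)=0.$$
We use the notation of Section 2 for this $\ve$. Let $Z=A\otimes S_E=\bigoplus_{k\geq0}Z_k$, graded by degree, so that $A\otimes F_\alpha=Z\otimes\C[\ve_1,\ve_2,\ldots]$.

\begin{lemma}\label{lift}
Let $b\in Z_k$ and $N\geq4k$. Then $A\otimes F_\alpha$ contains a primary vector $x_b$ of degree $N$ with
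$$x_b-b\otimes\ve_1^{N-k}\in\bigoplus_{j<k}Z_j\otimes\C[\ve_1,\ve_2,\ldots].$$
\end{lemma}

\begin{proof}
Let $\mathfrak v$ be the Lie algebra spanned by the $L_i$, $i>0$. It acts by differential operators in the $\ve_j$, so its action extends to $Z\otimes D$, where $D=\C[\ve_1^{\pm1},\ve_2,\ldots]$. Let $D_c$ be the span of the monomials whose exponents have sum $c$. On $F_\alpha$ we have $\ve(0)=0$. By \eqref{Li}, $L_i$ is the sum of
$$\ell_i=\sum_{j>i}j\,\ve_{j-i}\,\partial/\partial\ve_j$$
and of terms that send $Z_j\otimes D_c$ into $\bigoplus_{j'<j}Z_{j'}\otimes(D_c\oplus D_{c-1})$.

The operators $\ell_i$ make $D_c$ a graded $\mathfrak v$-module. Its invariants are the multiples of $\ve_1^c$: if $\ve_{i+1}$, $i\geq1$, is the last variable on which $f$ depends, then
$$\ell_if=(i+1)\ve_1\,\partial f/\partial\ve_{i+1}\neq0.$$
The coefficient of $\ve_1^c$ therefore defines an injective homomorphism from $D_c$ to the graded dual of $\U(\mathfrak v)$, shifted by $c$. Both have graded dimension $q^c\prod_{j\geq1}(1-q^j)^{-1}$, so this is an isomorphism. Hence $D_c$ is injective in the category of graded $\mathfrak v$-modules.

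Now consider the submodule
$$Y=\bigoplus_{j\leq k}\ \bigoplus_{N-2k+j\leq c\leq N-k}Z_j\otimes D_c$$
and its submodule $Y'$ given by $j<k$. The module $Y'$ has a finite filtration whose quotients are shifts of modules $D_c$. So it is injective and is a direct summand of $Y$. Thus the invariant $b\otimes\ve_1^{N-k}$ of $Y/Y'$ lifts to an invariant $x_b\in Y$ of degree $N$.

A monomial of $D_c$ that occurs in $x_b$ has degree at most $N$, and $c\geq N-2k$. It therefore has at most $2k$ factors $\ve_j$ with $j\geq2$. Its exponent of $\ve_1$ is at least $N-4k\geq0$. Hence $x_b\in A\otimes F_\alpha$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{far}]
Let $v=m\otimes e^\kappa$, and let $H$ be the quotient of $M\otimes S_E$ by the elements of degree greater than $n$. Define $\Theta:Z\to H$ by
$$\Theta(b)=\pi\big(Y(b\,e^\alpha,z)v\big)\big|_{z=1}.$$
Up to a nonzero constant, for $w\in A$ and $f\in S_E$ we have
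$$\Theta(w\otimes f)=Y(w,1)m\otimes\theta(f)\,\pi\Big(\exp\sum_{j>0}\alpha(-j)/j\Big).$$
Here $\theta$ is the algebra homomorphism given by
$$\theta(a(-j))=(-1)^{j-1}(a,\kappa)+\sum_{l\geq j}\binom{l-1}{j-1}a(-l).$$

We claim that $\Theta(Z_0\oplus\ldots\oplus Z_k)=H$ for some $k$ that depends only on $m$ and $n$.

Consider first the map $w\mapsto Y(w,1)m$ from $A$ to $M/\bigoplus_{j>n}M(j)$. For $w\in A_l$, the component of $Y(w,z)m$ in $M(j)$ carries the power $z^{j-l}$. Since $Y(L_{-1}w,z)=\partial_zY(w,z)$, the image is stable under the degree operator and so is graded. The coefficients of all the series $Y(w,z)m$ span the submodule generated by $m$ (\cite{LL}, Proposition 4.5.6), which is $M$. So the map is onto, and it is already onto on $A_0\oplus\ldots\oplus A_{k_1}$ for some $k_1$.

Next, modulo degrees greater than $n$, the elements $1$ and $\theta(a(-j))$, $j\leq n$, span the same space as $1$ and the $a(-j)$, $j\leq n$. Hence $\theta$ maps the polynomials of degree at most $n^2$ onto the truncation of $S_E$. The exponential factor is invertible in this truncation. The claim follows with $k=k_1+n^2$.

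Take $C$ so large that $\ve$ exists and $N\geq4k$. In computing $\pi(Y(x,z)v)$ we may replace the field $\ve(z)$ by $z^{-1}$, because its annihilation part kills $v$ and $\pi$ kills its creation part. At $z=1$ every factor $\ve_j$ of $x$ thus becomes the number $(-1)^{j-1}$. For $b\in Z_l$, $l\leq k$, Lemma~\ref{lift} gives
$$\pi(Y(x_b,z)v)\big|_{z=1}=\Theta(b+b')\ \text{ in }H,\qquad b'\in Z_0\oplus\ldots\oplus Z_{l-1}.$$
By the claim these vectors span $H$. Their components of degree $n$ are the images under $\pi$ of the zero modes of the $x_b$ applied to $v$. So $\pi(\G_\alpha v)$ is the whole component of degree $n$ of $M\otimes S_E$. Since $\G_\alpha v\subset P_\mu$, Lemma~\ref{pi}(i) gives $\G_\alpha v=P_\mu$.
\end{proof}

\section{Irreducible modules over $\G$}

\noindent{\bf Proof of Theorem A}.
Let $P^\circ(M,\la)$ be the submodule generated by all $P_\mu$ with $\mu\neq0$. Fix $0\neq m\in M(0)$ and $\kappa\in T$. By Proposition~\ref{far} with $n=0$ and Lemma~\ref{chain}(ii), the submodule generated by $m\otimes e^\kappa$ contains $m\otimes e^{\kappa'}$ for all $\kappa'\in T$. By Proposition~\ref{far} and Lemma~\ref{chain}(i), it then contains every $P_\mu$ with $\mu\neq0$. So it equals $P^\circ(M,\la)$.

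The same holds for $P^\circ(M',-\la)$, since $M'$ is irreducible. A proper submodule of $P^\circ(M,\la)$ does not have the weight $\la$. It is therefore orthogonal to $M'(0)\otimes e^{-\la}$, and hence to all of $P^\circ(M',-\la)$. Thus the vectors of $P^\circ(M,\la)$ orthogonal to $P^\circ(M',-\la)$ form its unique maximal submodule. The weight space of this submodule at $\mu\neq0$ is $R_\mu$. This proves (1).

The conditions in (2) are clearly sufficient. Conversely, suppose that the two modules are isomorphic. Their weights determine the coset and the maximal norm, so we may take $\tilde\la=\la$. The isomorphism sends $m\otimes e^\la$ to $\tilde m\otimes e^\la$ for some $\tilde m\neq0$. If $M\not\simeq\tilde M$, then $m+\tilde m$ generates $M\oplus\tilde M$. Apply Proposition~\ref{far} to this module. It shows that the graph of the isomorphism contains $(M(0)\oplus\tilde M(0))\otimes e^\kappa$ for some $\kappa\in T$, which is impossible. \qed

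\begin{remark}
By Lemma~\ref{chain}(i), every nonzero real linear function is unbounded in both directions on the weights of $\oP(M,\la)$. In particular this module has no highest or lowest weight.
\end{remark}

\section{Characters}

In the rest of the paper $A=M=\C$ and $\la^2=2h$.

Let $0\neq\mu\in\la+Q$. Choose an isotropic $\ve\in\h$ with $(\ve,\mu)=1$, and put $F=\bigoplus_{j\in\Z}F_{\mu+j\ve}$. Give $F$ the symmetric bilinear form for which the vectors $e^{\mu+j\ve}$ are orthonormal and $a(j)$ is adjoint to $a(-j)$. Let $E_i(z)=e^{i\ve}z^i\exp(i\varphi_\ve(z))$, $i\in\Z$. For $a\in K$ put
$$a[i]=\Res a(z)E_i(z),\qquad
B_i=\Res\Big(\frac i2\,\frac{\partial_z\ve(z)}{\ve(z)}E_i(z)\,-:\!\ve^*(z)E_i(z)\!:\Big),$$
where $1/\ve(z)$ is expanded in powers of the $\ve(j)$, $j\neq0$. We use the following classical operator identities.

\begin{theorem}[\cite{DDF}, \cite{Br}; see also \cite{GN}]\label{brower}
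The operators $a[i]$ and $B_i$ on $F$ commute with all $L_j$. Their adjoints are $a[-i]$ and $B_{-i}$, and
\begin{gather*}
\big[a[i],b[j]\big]=i(a,b)\delta_{i+j,0},\qquad \big[B_i,a[j]\big]=-j\,a[i+j],\\
[B_i,B_j]=(i-j)B_{i+j}+2i^3\delta_{i+j,0}.
\end{gather*}
\end{theorem}

The definitions of $P_\nu$ and $R_\nu$ make sense for all $\nu\in\mu+\Z\ve$.

\begin{prop}\label{line}
The space $\bigoplus_jP_{\mu+j\ve}$ is the tensor product of the Fock module for the operators $a[i]$ and a Virasoro Verma module of central charge $26-d$ and lowest weight $1-h$. Its quotient by $\bigoplus_j R_{\mu+j\ve}$ is obtained by replacing the Verma module with its irreducible quotient. In particular, $\dim P_\mu=p_{d-1}(n(\mu))$.
\end{prop}

For $h=1$ this is Brower's theorem, and his argument carries over.

\begin{proof}
The space contains $v=e^{\ve^*+h\ve}$, which is killed by $a[i]$ and $B_i$ for $i>0$. Also $a[0]v=0$ and $B_0v=-hv$. For $i>0$ the operator $a[-i]$ has symbol $a(-i)$. By Lemma~\ref{pi}(ii), $B_{-i}$ has symbol $-\xi_i$. So $\pi$ sends the ordered monomials in these operators, applied to $v$, to a basis of $S_E$. By Lemma~\ref{pi}(i) these vectors form a basis of $\bigoplus_jP_{\mu+j\ve}$.

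The operators $B_i+\delta_{i,0}$ satisfy the Virasoro relations with central charge $24$. Subtract from them the Sugawara operators of the $a[i]$, which have central charge $d-2$. The differences commute with the $a[i]$, have central charge $26-d$, and give $v$ the weight $1-h$. This proves the first statement.

The space $\bigoplus_jR_{\mu+j\ve}$ is the radical of the restricted bilinear form. This form is contravariant and is nonzero on $v$, so its radical is the maximal submodule.
\end{proof}

For the zero weight we need to know the invariants.

\begin{lemma}\label{inv}
Suppose that $Q$ contains an isotropic vector. If $u\in F_0$ is killed by $\G_r$ for all isotropic $r\in Q$, then $u$ lies in the Virasoro submodule generated by the vacuum.
\end{lemma}

\begin{proof}
Let $r\in Q$ be isotropic and $(a,r)=0$. The vector $x(a,jr)u\in S$ is polynomial in $j$ and vanishes for all integers $j\neq0$. Hence $\Res a(z)\varphi_r(z)^su=0$ for all $s\geq1$.

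Let $f$ be the part of $u$ with the greatest number of factors. The terms of $a(z)\varphi_r(z)^s$ without an annihilation operator have no residue. So $f$ is killed by the sum of the terms with exactly one annihilation operator, which is a derivation of $S$. Regard $S$ as the algebra of polynomial functions of $y\in\h[[t]]$ by setting $\sum_{j>0}b(-j)t^{j-1}=(b,y(t))$. The derivation is then the vector field
$$y\longmapsto s\,\psi^{s-1}\big((r,y)a-(a,y)r\big),\qquad\psi(t)=\int_0^t(r,y).$$
On the dense set where $(r,y(0))\neq0$, the powers of $\psi$ span $\C[[t]]$ modulo any power of $t$. Therefore $f$ is killed by $(a\wedge r)\C[[t]]\subset\mathfrak{so}(\h)[[t]]$.

There are two non-proportional choices of $r$. The corresponding elements $a\wedge r$ span opposite nilradicals, which generate $\mathfrak{so}(\h)$. So $f$ is invariant under $SO(\h)(\C[[t]])$. Fix isotropic $e,e^*$ with $(e,e^*)=1$. A generic $y$ is conjugate under this group to $e+\frac12(y,y)e^*$. Hence $f$ is a polynomial in the coefficients of $(y,y)$, that is, in the elements $L_{-j}1$, $j\geq2$.

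It follows that some Virasoro descendant of the vacuum also has $f$ as its part with the most factors. That descendant is killed by $\G$. We subtract it from $u$ and finish by induction on the number of factors.
\end{proof}

\noindent{\bf Proof of Theorem B}.
Statement (1) follows from Theorem A and Proposition~\ref{line}.

For (2), recall that $F_0$ is a unitary Virasoro module of central charge $d>1$. It is the direct sum of the vacuum module, with graded dimension $\prod_{j\geq2}(1-q^j)^{-1}$, and of irreducible Verma modules of positive weights. Comparing graded dimensions gives $\dim P_0=p_{d-1}(h)+\delta_{h,1}$. The invariant pairing is nondegenerate on $P_0$ by Lemma~\ref{unit}. So it suffices to show that a vector $u\in P_0$ orthogonal to $P^\circ(\la)$ is zero. Such a vector satisfies $\G_ru\subset R_r$ for all isotropic $r\in Q$.

If $h=1$, then $u=b(-1)$ and $x(a,r)u=-(b,r)a(-1)$. This vector is not null if $(b,r)\neq0$ and $a^2\neq0$. The isotropic vectors of $Q$ span $\h$, so $b=0$.

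Let $h\geq2$. The spaces $P_{tr}\subset S$, $t\in\C$, all have dimension $p_{d-1}(h)$, so they form a vector bundle. The bilinear form is nondegenerate on the fibre at $t=0$, hence on the fibre at some $t\neq0$. The vectors $tr$, $t\neq0$, are conjugate under $O(\h)$, so $R_r=0$. By Lemma~\ref{inv}, $u$ is a descendant of the vacuum. Thus $u\in R_0=0$. \qed

\section{Spacelike weight spaces}

Let $\g\subset\G$ be a subalgebra that contains $\h$ and the spaces $\G_r$ for all isotropic $r\in Q$. Denote by $\U(\g)_0$ the centralizer of $\h$ in $\U(\g)$.

\begin{prop}\label{local}
Let $d\geq4$. Let $\mu$ be a spacelike weight of $P(\la)$ that is orthogonal to an isotropic vector of $Q$. Then $P_\mu$ is an irreducible $\U(\g)_0$-module.
\end{prop}

If $d\geq6$, then $\mu^\perp\cap Q$ is indefinite of rank at least $5$. It contains an isotropic vector by Meyer's theorem, so the proposition applies to every spacelike weight.

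Choose $\ve$, $\ve^*$ and $K$ for $\mu$ as in Section 2. Note that $\dim K\geq2$ and $K\perp\mu$. For isotropic $k\in K$, let $\Phi_s(k)$ be the constant term of $\varphi_k(z)^s$. Then $\Phi_1(k)=0$ and
\begin{align*}
\Phi_2(k)&=-2\sum_{j>0}\frac{k(-j)k(j)}{j^2},\\
\Phi_3(k)&=3\sum_{j,l>0}\frac{k(-j-l)k(j)k(l)-k(-j)k(-l)k(j+l)}{jl(j+l)} .
\end{align*}

\begin{lemma}\label{split}
For every $i\geq0$, the operators $\Phi_2(k)$ and $\Phi_3(k)$, with $k\in K$ isotropic, act irreducibly on the component $S_K^i$ of degree $i$ of $S_K$.
\end{lemma}

\begin{proof}
The algebra $\mathfrak s=\bigoplus_{j=1}^i\mathfrak{sl}(K)$ acts on $S_K^i$, its $j$th summand acting on the variables $a(-j)$. The operators $\Phi_2(k)$ span the elements $(X/j)_j$, where $X$ runs over the space $\mathfrak p$ of symmetric traceless endomorphisms of $K$. Since $[\mathfrak p,[\mathfrak p,\mathfrak p]]=\mathfrak p$, the Lie algebra they generate contains $(X/j^{2l+1})_j$ for all $l\geq0$. By the Vandermonde determinant it contains each copy of $\mathfrak p$, so it is $\mathfrak s$.

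Under $\mathfrak s$, the space $S^i_K$ is the sum of the pairwise non-isomorphic irreducible modules $\bigotimes_j\operatorname{Sym}^{m_j}K$, indexed by the partitions $(1^{m_1}2^{m_2}\ldots)$ of $i$. The operator $\Phi_3(k)$ has a nonzero component from each summand to every summand obtained by joining two parts or splitting one part. These moves connect all partitions of $i$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{local}]
Let $n=n(\mu)$ and let $\mathcal B$ be the image of $\U(\g)_0$ in $\operatorname{End}P_\mu$. For isotropic $r\in\mu^\perp\cap Q$ and $a,a'\in r^\perp$, the algebra $\mathcal B$ contains
\begin{equation}\label{loops}
x(a,r)x(a',-r)\qquad\text{and}\qquad x(a,r)^2x(a,-2r).
\end{equation}
By \eqref{xar}, these maps from $P_\mu$ to $S$ are polynomial in $(a,a',r)$. The lattice $\mu^\perp\cap Q$ is nondegenerate, has rank at least $3$ and contains an isotropic vector. So its isotropic vectors are Zariski dense in the complex isotropic cone of $\mu^\perp$. Hence the operators \eqref{loops} belong to $\mathcal B$ for every complex isotropic $r\in\mu^\perp$.

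Take $r=tk$, with $k\in K$ isotropic. The coefficients of all powers of $t$ in \eqref{loops} belong to $\mathcal B$. The operator $x(\ve,tk)$ preserves $\ker\pi$. Up to terms that lower the order, it induces on $S_E$ the operator
$$1+\tfrac12t^2\Phi_2(k)+\tfrac16t^3\Phi_3(k)+\ldots$$
Put $a=a'=\ve$. The coefficient of $t^2$ in the first operator of \eqref{loops} has symbol $\Phi_2(k)$. The coefficient of $t^3$ in the second has symbol $-\Phi_3(k)$.

Next put $a'=\ve$ and $a=\eta$, where $\eta=\ve^*-\frac12\mu^2\ve$. We have $(\eta,\mu)=0$ and $\eta^2=-\mu^2$. The coefficient of $t$ in the first operator is $-J_k$, where
$$J_k=\sum_{j>0}\frac{\eta(-j)k(j)-k(-j)\eta(j)}{j}.$$
By Lemma~\ref{pi}(ii), $J_k$ has the symbol $\bar J_k=\sum_{j>0}\xi_jk(j)/j$, of order $1$.

Fix isotropic $k,k^*\in K$ with $(k,k^*)=1$. The vector $u=k(-1)^ne^\mu$ lies in $P_\mu$. We claim that $\mathcal Bu=P_\mu$. By Lemma~\ref{split}, $\gr\mathcal Bu$ contains $S_K^n$. Suppose that it contains $\xi S_K^i$ for a monomial $\xi$ in the variables $\xi_l$, and let $1\leq j\leq i$. We have
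$$\bar J_k\big(\xi\,k^*(-j)k(-1)^{i-j}\big)=\xi\,\xi_j\,k(-1)^{i-j}.$$
By Lemma~\ref{split} again, $\gr\mathcal Bu$ contains $\xi\xi_jS_K^{i-j}$. By induction it is the whole component of degree $n$ of $S_E$, which proves the claim. In the same way, $u^*=k^*(-1)^ne^{-\mu}$ generates $P(-\la)_{-\mu}$ over $\U(\g)_0$.

Let $Y\subset P_\mu$ be a nonzero $\mathcal B$-submodule. By Lemma~\ref{unit}, $Y$ is not orthogonal to $P(-\la)_{-\mu}$. By invariance of the pairing it is not orthogonal to $u^*$. So the monomial $k(-1)^n$ occurs in some element of $Y$.

The element $[J_k,J_{k^*}]/\mu^2$ of $\mathcal B$ is the derivation that counts the factors $k(-j)$ minus the factors $k^*(-j)$. In degree $n$, its eigenspace with eigenvalue $n$ is $\C u$. Therefore $u\in Y$, and $Y=P_\mu$.
\end{proof}

\section{Modules over hyperbolic algebras and the fake monster algebra}

\noindent{\bf Proof of Theorem C}.
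In both cases we check below that $\g$ is a subalgebra of $\G$ containing all isotropic root spaces. By Proposition~\ref{local}, the weight space of a $\g$-subquotient of $P(\la)$ at a spacelike $\mu$ is then either zero or isomorphic to $P_\mu$. Proposition~\ref{line} gives (1).

Let $\la\in Q$ and $X=\{\mu\in Q\mid 0<\mu^2\leq\la^2\}$. Call $\mu,\nu\in X$ \emph{linked} if $P_\mu$ and $P_\nu$ generate the same $\g$-submodule. Weights that are conjugate under the Weyl group are linked. By Proposition~\ref{local}, $\mu$ and $\nu$ are linked if $\g$ contains elements acting nontrivially from $P_\mu$ to $P_\nu$ and from $P_\nu$ to $P_\mu$. This holds when $\nu-\mu$ is a real root. Indeed, both spaces are nonzero, and by $\mathfrak{sl}(2)$-theory each of the two root vectors acts injectively or surjectively between them.

We will show that all elements of $X$ are linked. Then $\U(\g)e^\la$ is generated by $P_\mu$ for any $\mu\in X$. So it depends only on $\la^2$, and its proper submodules have no spacelike weights. This gives (2).

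\subsection{Case of a hyperbolic algebra}
The assignment $e_i\mapsto e^{\alpha_i}$ embeds $\g$ in $\G$ \cite{F}, \cite{B1}. The roots of $\g$ are the nonzero vectors of $Q$ of norm at most $2$. Every isotropic root is conjugate to a multiple of the null root of an affine subdiagram (\cite{K}, Propositions 5.10 and 5.7). By hyperbolicity this subdiagram has $d-1$ vertices. So $\dim\g_r=d-2$, and $\g_r=\G_r$, for all isotropic $r$.

Let $\mu\in X$. It is orthogonal to an isotropic vector of $Q$. After conjugation it lies in the root lattice of an affine subdiagram. Its image in the corresponding finite root lattice is nonzero, and so is not a minuscule weight. Hence $(\mu,\alpha)\geq2$ for some real root $\alpha$ of this affine system.

If $\mu^2>2$, then the images of $\mu$ and $\alpha$ differ, so $0<(\mu-\alpha)^2<\mu^2$. By induction, $\mu$ is linked to a real root. A symmetric hyperbolic diagram of rank at least $4$ is connected and has only simple edges. So all real roots are conjugate, and all elements of $X$ are linked.

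\subsection{Case of the fake monster algebra}
Here $Q=II_{25,1}$, and $\g$ is the quotient of $\G$ by the radical of its invariant form. The simple roots are the Leech roots $\alpha$, with $(\alpha,\rho)=-1$, and the positive multiples of the isotropic Weyl vector $\rho$, each taken $24$ times \cite{B3}.

The map $\G\to\g$ is bijective on the weight spaces of norm $2$ and $0$, so the generators of $\g$ lift uniquely. The lifts satisfy the defining relations, because each relation has a weight of nonnegative norm. We identify $\g$ with the subalgebra that they generate. It contains $\G_r$ for all isotropic $r$.

Let $r\in Q$ be isotropic and let $\mu,\mu+r\in X$. If $(\mu,r)=\pm1$, these weights are linked by the operators $a[\pm1]$ of Proposition~\ref{line}. If $(\mu,r)=0$, choose $a\in r^\perp$ with $(a,\mu)=1$ and a complex isotropic $k$ orthogonal to $\mu$, $r$ and $a$. The operators $x(a,\pm r)$ fix $k(-1)^{n(\mu)}$, so the weights are linked in this case too.

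Now let $\mu\in X$ and choose a primitive isotropic $r\in\mu^\perp\cap Q$. Adding a suitable multiple of $r$ makes $\mu$ primitive. Primitive vectors of $Q$ with the same positive norm are conjugate under $O(Q)$ (\cite{N}, Theorem 1.14.4), and one of them has the form $e+jf$ in a hyperbolic plane with standard basis $e,f$. So there is an isotropic $r'\in Q$ with $(\mu,r')=1$. Subtracting $r'$ repeatedly links $\mu$ to a vector of norm $2$, which is a real root. The Leech lattice is generated by its vectors of norm $6$, so the Dynkin diagram is connected through simple edges. Hence all real roots are conjugate, and Theorem C is proved. \qed

\begin{corol}
Let $\g$ be a hyperbolic algebra as in Theorem C and let $\la\in Q$ be spacelike. There are $\g$-submodules $Y'\subset Y\subset P(\la)$ such that $Y/Y'\simeq L(\la)$, while $Y'$ and $P(\la)/Y$ are direct sums of irreducible highest and lowest weight modules.
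\end{corol}

\begin{proof}
Let $Y=\U(\g)e^\la$ and let $Y'$ be its maximal submodule. By the proof of Theorem C, neither $Y'$ nor $P(\la)/Y$ has a spacelike weight. Their weights therefore fall into three classes: positive imaginary roots, negative imaginary roots, and $0$. Weights in different classes never differ by a real root. So each module is a direct sum of three integrable submodules, each with weights bounded on one side. These are completely reducible by \cite{K}, Theorem 10.7.
\end{proof}

\begin{remark}
\begin{itemize}
\item[(1)] For $E_{10}$ there is one module $L(\la)$ for each positive even value of $\la^2$. Its weights of norm $\la^2,\la^2-2,\la^2-4,\la^2-6,\ldots$ have multiplicities $1,9,54,255,\ldots$, as long as the norm is positive.
\item[(2)] For symmetric hyperbolic algebras of rank $4$ or $5$, the proof gives Theorem C(1) for the weights that are orthogonal to an isotropic root.
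\end{itemize}
\end{remark}

\section{Conjectures}

We end with two statements that our arguments do not reach.

The vector $\ve$ of Section 3 does not exist in rank $2$. This excludes the gnome Lie algebra of \cite{BGGN}, for which $Q=II_{1,1}$.

\bigskip

\noindent{\bf Conjecture 1.} For $A=M=\C$, Theorem A(1) holds also when $d=2$.

\bigskip

If $\mu$ is isotropic, then the only isotropic lattice vectors orthogonal to $\mu$ are proportional to it, and the density argument of Section 6 fails.

\bigskip

\noindent{\bf Conjecture 2.} For $\g=E_{10}$ and spacelike $\la$, one has $\dim L(\la)_\mu=\dim\oP(\la)_\mu$ for every isotropic $\mu$.

\end{document}
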